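\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem*{ThmK}{Theorem (Keller)}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LF}{\widetilde\Delta}
\newcommand{\LC}{\widehat\Delta}
\newcommand{\AC}{\widehat A}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The essential spectrum on arbitrary tessellations]
{The essential spectrum of the Laplacian on arbitrary tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the essential spectrum of the Laplacian and of the normalized Laplacian on every planar tessellation, and more generally on every locally finite graph with an excluded minor. It is given by the limits at infinity of the suitably weighted spectral measures of single vertices. No assumption on curvature or vertex degree is needed. For a class of planar graphs we also prove a sharp criterion which tests one energy at a time.
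\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction and main results}

This paper is about locating the essential spectrum of the Laplacian $\Delta$ and of the normalized Laplacian $\LF$ on graphs of unbounded vertex degree. It has three aims. The first is a formula for both essential spectra which holds on all tessellations. The second is a quantitative version of this formula for planar graphs. The third is to show by examples in which respects these results are optimal. All graphs $G=(V,E)$ are simple and, unless stated otherwise, infinite, connected and locally finite. Precise definitions are given in Section~\ref{s:def}.

Donnelly and Li \cite{DL} proved that a Cartan--Hadamard manifold whose curvature tends to $-\infty$ has no essential spectrum. After Fujiwara's work on trees \cite{Fu}, Keller \cite[Theorem 3]{Ke1} found the analogue for tessellations, in terms of the combinatorial curvature $\kappa$.

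\begin{ThmK}
For a tessellation, $\se(\Delta)=\emptyset$ holds exactly when $\kappa(v)\to-\infty$ as $v\to\infty$. In this case $\se(\LF)=\{1\}$.
\end{ThmK}

Since $1+|\kappa|$ is comparable to the vertex degree, and $\kappa$ is bounded above, the condition says that $\deg(v)\to\infty$. Such graphs are called rapidly branching. The theorem was extended to general planar graphs in \cite{Ke2}. Its first part was extended to sparse graphs in \cite{BGK1}, and eigenvalue asymptotics of first and second order are given in \cite{BGK1,BGK2}. These results do not identify the essential spectrum when the graph is not rapidly branching.

For graphs of bounded degree there is the method of limit operators, see \cite{LS,Ge,SW,BDE}. By \v Spakula and Willett \cite{SW}, the essential spectrum is the union of the spectra of the limits at infinity if the graph has property~A. By \cite{OR} this covers graphs of bounded degree with an excluded minor. The method rests on the fact that balls of a given radius contain boundedly many vertices.

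We treat arbitrary degrees. Let $\mu_v$ and $\widetilde\mu_v$ be the spectral measures of $\Delta$ and $\LF$ for the unit vector supported at $v$. Let $\cM(\Delta)$ be the set of vague limits of $\deg(v_n)\mu_{v_n}$ along sequences of distinct vertices, and let $\cM(\LF)$ be the set of such limits of $\widetilde\mu_{v_n}$. These limits depend only on the local geometry near far vertices, see Section~\ref{s:def}. The following is our main theorem.

\begin{Thm}\label{t:main}
Let $G$ be a tessellation or, more generally, any graph which does not contain some finite complete graph as a minor. Then
\[
\se(\Delta)=\overline{\bigcup_{\nu\in\cM(\Delta)}\supp\nu}
\qquad\text{and}\qquad
\se(\LF)=\overline{\bigcup_{\nu\in\cM(\LF)}\supp\nu}.
\]
\end{Thm}

Thus on a tessellation $\lambda\in\se(\Delta)$ if and only if
\[
\limsup_{v\to\infty}\,(1+|\kappa(v)|)\,\mu_v(I)>0
\quad\text{for every open interval } I\ni\lambda .
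\]
Keller's theorem is the case in which $\cM(\Delta)$ consists of the zero measure and $\cM(\LF)$ of the point mass at $1$. The weight is needed because vertices of diverging curvature can create essential spectrum which no sequence of vertices of bounded curvature detects. It cannot be replaced by any weight of smaller order. The formulas also fail for general graphs, so they hold throughout a minor-closed class exactly when the class is proper. Both facts are shown in Section~\ref{s:ex}.

Let $p_n(v)$ be the probability that simple random walk started at $v$ is back at $v$ at time $n$. At the edges of the essential spectrum we obtain exact formulas.

\begin{Cor}\label{c:edge}
For $G$ as in Theorem~\ref{t:main},
\begin{align*}
\inf\se(\Delta)&=-\lim_{t\to\infty}\frac1t\log\Bigl(\limsup_{v\to\infty}\,\deg(v)\langle e^{-t\Delta}\delta_v,\delta_v\rangle\Bigr),\\
\max_{\lambda\in\se(\LF)}|1-\lambda|&=\lim_{n\to\infty}\,\limsup_{v\to\infty}\,p_{2n}(v)^{1/2n}.
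\end{align*}
\end{Cor}

Theorem~\ref{t:main} uses a neighbourhood of $\lambda$ to decide whether $\lambda$ is in the essential spectrum. Our second theorem uses $\lambda$ alone. For $H\in\{\Delta,\LF\}$ and $z\in\mathbb C$ put
\[
\Gamma_H(z)=\sup_{\nu\in\cM(H)}\int\frac{d\nu(x)}{|x-z|^2}\in[0,\infty].
\]
Call $G$ \emph{$d$-tame} if $\deg(v)\to\infty$ and $p_2(v)\to0$ along every sequence of distinct vertices of degree larger than $d$. Rapidly branching graphs and graphs with degrees at most $d$ are both $d$-tame.

\begin{Thm}\label{t:test}
Let $G$ be planar and $d$-tame, and let $H\in\{\Delta,\LF\}$. There is a constant $C$, depending only on $d$, such that
\[
\dist(z,\se(H))\ge e^{-C(1+\Gamma_H(z))}\qquad\text{for all }z\in\mathbb C.
\]
Moreover $\se(H)=\{\lambda\in\R\mid\Gamma_H(\lambda)=\infty\}$.
\end{Thm}

To our knowledge this is new also for bounded degree. The hexagonal tessellation shows that the exponential bound is sharp and that the power $2$ in $\Gamma_H$ cannot be lowered. The theorem is false on $\mathbb Z^5$. We have not been able to decide whether tameness can be dropped from its last statement.

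Theorem~\ref{t:test} comes from an inequality for finite matrices. For $F=V$ it bounds the norm of a resolvent by the norms of its columns, whatever the size of the graph.

\begin{Prop}\label{p:finite}
Let $(V,E)$ be a finite planar graph with degrees at most $d$. Let $T$ be a real symmetric matrix on $V$ whose off-diagonal entries have modulus at most $1$ and vanish outside $E$. Let $z\notin\R$, $R_z=(T-z)^{-1}$ and $F\subseteq V$. If $M\ge1$ and $\|1_FR_z\delta_v\|\le M$ for all $v\in V$, then
\[
\|1_FR_z1_F\|\le\tfrac12\|R_z1_F\|+e^{CM^2},
\]
where $C$ depends only on $d$.
\end{Prop}

Section~\ref{s:def} introduces the operators and proves a localization estimate for spectral projections. Theorem~\ref{t:main} and Corollary~\ref{c:edge} are proved in Section~\ref{s:main}, and Proposition~\ref{p:finite} and Theorem~\ref{t:test} in Section~\ref{s:planar}. Section~\ref{s:ex} contains the examples.

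\section{The two Laplacians and their spectral projections}\label{s:def}

Let $A$ be the adjacency operator and $D$ multiplication by $\deg$. The Laplacian $\Delta$ is the Friedrichs extension in $l^2(V)$ of $D-A$, defined on finitely supported functions. The normalized Laplacian $\LF=1-D^{-1}A$ acts on $l^2(V,\deg)$. We identify it with the unitarily equivalent operator
\[
\LC=1-\AC,\qquad \AC=D^{-1/2}AD^{-1/2},
\]
on $l^2(V)$. The matrix $\AC$ has nonnegative entries and norm at most $1$, and $p_n(v)=\langle\AC^n\delta_v,\delta_v\rangle$. We write $v\to\infty$ if $v$ leaves every finite set.

Assume that $G$ excludes a minor. By Mader's theorem \cite{Ma} there is $k_0$ such that every finite subgraph has a vertex of degree at most $k_0$. By compactness we can orient the edges so that at most $k_0$ of them leave each vertex. Summing $2|\psi(u)\psi(v)|\le2|\psi(u)|^2+\frac12|\psi(v)|^2$ over the edges $u\to v$ gives the form inequality
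\begin{equation}\label{e:sparse}
\pm A\le\tfrac12D+2k_0 ,
\end{equation}
which is of the type studied in \cite{BGK1}.

To handle both operators at once, let $(H,w)$ be either $(\Delta,\deg)$ or $(\LC,1)$. Then $H+1=w^{1/2}Bw^{1/2}$ with $B=1-\AC+w^{-1}$. By \eqref{e:sparse} we have $c\le B\le3$ with $c=1/(4k_0)$. Hence the form domain of $H$ is $l^2(V,w)$, the norm $\|\psi\|_H=\|(H+1)^{1/2}\psi\|$ is equivalent to $\|w^{1/2}\psi\|$, and
\begin{equation}\label{e:R}
R:=(H+1)^{-1}=w^{-1/2}B^{-1}w^{-1/2}.
\end{equation}
Let $E_J$ be the spectral projections of $H$ and $\nu_v(J)=w(v)\langle E_J\delta_v,\delta_v\rangle$. By \eqref{e:R},
\begin{equation}\label{e:mass}
\int\frac{d\nu_v(x)}{1+x}=\langle B^{-1}\delta_v,\delta_v\rangle\le\frac1c .
\end{equation}
So every sequence $(\nu_{v_n})$ has a vaguely convergent subsequence, and along it the integrals of continuous functions of order $o(1/x)$ converge. The set $\cM(H)$ consists of the limits with $v_n\to\infty$. They satisfy the bound in \eqref{e:mass} as well.

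\begin{Remark}
The limit measures are local quantities. For $\LF$ this follows from $\int(1-x)^nd\nu_v=p_n(v)$. For $\Delta$ and $s\ge4k_0$ the Neumann series gives
\[
\int\frac{d\nu_v(x)}{x+s}=\sum_{n\ge0}\ \sum_{v=v_0\sim\dots\sim v_n=v}\deg(v)\prod_{j=0}^n\frac1{\deg(v_j)+s},
\]
and by \eqref{e:sparse} the $n$-th term is at most $2^{-n}$, uniformly in $v$.
\end{Remark}

For $Y\subseteq V$ and a compact interval $J\subset(-1,\infty)$ define
\[
a(Y,J)=\|1_Yw^{1/2}E_J\|.
\]
This number is finite, increasing in $Y$ and $J$, and subadditive in $Y$. Moreover $a(\{v\},J)^2=\nu_v(J)$. For a countable system $\chi=(\chi_i)$ of real functions we write $|\chi|=(\sum_i\chi_i^2)^{1/2}$.

\begin{Prop}\label{p:loc}
Let $J,J'\subset(-1,\infty)$ be compact intervals, with $J$ in the interior of $J'$. There is $C$ such that, whenever $|\chi|\le1$ on $V$ and $|\chi|=1$ on $Y$,
\[
a(Y,J)\le\sup_i a(Y\cap\supp\chi_i,J')
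+C\sup_{\|\psi\|\le1}\Bigl(\sum_i\bigl\|[\AC,\chi_i]w^{1/2}E_J\psi\bigr\|^2\Bigr)^{1/2}.
\]
\end{Prop}

\begin{proof}
Let $\mathcal H$ be the form domain with the norm $\|\cdot\|_H$. The operator $R$ and the spectral projections are self-adjoint on $\mathcal H$. Consider the bounded operator
\[
X:E_J\mathcal H\to\bigoplus_i(1-E_{J'})\mathcal H,\qquad X\psi=\bigl((1-E_{J'})\chi_i\psi\bigr)_i .
\]
Put $Y_i=Y\cap\supp\chi_i$. For a unit vector $\psi=E_J\psi$ in $l^2(V)$ we split $\chi_i\psi$ according to $E_{J'}$ and obtain
\[
\|1_Yw^{1/2}\psi\|=\Bigl(\sum_i\|1_{Y_i}w^{1/2}\chi_i\psi\|^2\Bigr)^{1/2}\le\sup_ia(Y_i,J')+C\|X\|.
\]

We estimate $\|X\|$ by the argument of Davis and Kahan \cite{DK}. Let $[y-r,y+r]$ be the image of $J$ under $x\mapsto(1+x)^{-1}$. Then $|R-y|\le r$ on the domain of $X$. On its target space $|R-y|\ge r+\gamma$, where $\gamma>0$ depends only on $J$ and $J'$. Therefore
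\[
(r+\gamma)\|X\|\le\|(R-y)X\|\le\|RX-XR\|+r\|X\|.
\]
The components of $(RX-XR)\psi$ are $(1-E_{J'})[R,\chi_i]\psi$, and \eqref{e:R} yields
\[
w^{1/2}[R,\chi_i]\psi=B^{-1}[\AC,\chi_i]\,w^{1/2}R\psi .
\]
Since $R\psi=E_JR\psi$ and $\|R\psi\|\le\|\psi\|_H$, the claim follows.
\end{proof}

\section{The essential spectrum on graphs with an excluded minor}\label{s:main}

Let $k\ge1$ be such that the complete graph on $k+2$ vertices is not a minor of $G$. For a tessellation one can take $k=3$. Fix an open interval $I\subset(-1,\infty)$ and assume that
\begin{equation}\label{e:hyp}
\lim_{v\to\infty}\nu_v(J)=0\quad\text{for every compact interval }J\subset I.
\end{equation}
Our task is to show that $I$ contains no essential spectrum.

By a \emph{family} we mean a nonempty collection of subsets of $V$ which is closed under taking subsets. A family $\cY$ is \emph{negligible} if for every compact interval $J\subset I$
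\[
\inf_{K\text{ finite}}\ \sup_{Y\in\cY}\,a(Y\setminus K,J)=0 .
\]
By \eqref{e:hyp} the sets with at most one element form a negligible family. The union of two negligible families is negligible. For fixed $N$, so is the family of unions of $N$ members of a negligible family. We will pass in finitely many steps from single vertices to the whole of $V$.

Each step uses the following lemma. It allows a partition of unity to jump at boundedly many vertices, however large their degrees are.

\begin{Lemma}\label{l:step}
Let $\cY$ be a family and $m\ge1$. Suppose that for every $\delta\in(0,1)$ there are $N\ge1$ and a negligible family $\cY'$ with the following property. For each $Y\in\cY$ there are a set $Z$ of at most $N$ vertices and a system $\chi=(\chi_i)$ such that
\begin{itemize}
\item[(i)] $|\chi|\le1$ on $V$, $|\chi|=1$ on $Y\setminus Z$ and $\chi=0$ on $Z$,
\item[(ii)] at each vertex at most $m$ of the $\chi_i$ are nonzero,
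\item[(iii)] $|\chi(v)-\chi(v')|\le m\delta$ for adjacent $v,v'\notin Z$,
\item[(iv)] $Y\cap\supp\chi_i\in\cY'$ for all $i$.
\end{itemize}
Then $\cY$ is negligible.
\end{Lemma}

\begin{proof}
Fix $J,J'\subset I$ as in Proposition~\ref{p:loc}, and fix $\delta$. Choose a finite set $K\ne\emptyset$ such that $a(Y'\setminus K,J')\le\delta^3/N$ whenever $Y'$ belongs to $\cY'$ or is a single vertex. Put
\[
g(v)=\min\{1,\delta(\dist(v,K)-1)_+\},\qquad K'=\{g<1\}.
\]
The set $K'$ is finite, and $g$ vanishes on $K$ and its neighbours. Given $Y\in\cY$, we replace $Y$, $Z$, $\chi$ by $Y\setminus K'$, $Z\setminus K$, $g\chi$. Then (i)--(iv) remain true, with $(m+1)\delta$ in (iii), and $Y$ and $Z$ avoid $K$. It suffices to show that $a(Y,J)\le C\delta$ with $C$ independent of $Y$ and $\delta$.

Let $\beta_i=\sum_{v\in Z}\|\chi_i\AC\delta_v\|^2$, and call $i$ \emph{heavy} if $\beta_i>\delta^2$. Since $\sum_i\beta_i\le N$, there are at most $N/\delta^2$ heavy indices. Let $Y_0$ be the part of $Y$ covered by $Z$ and by the supports of the heavy functions. Subadditivity gives $a(Y_0,J)\le2\delta$.

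Now discard the heavy functions. The remaining system has $|\chi|=1$ on $Y\setminus Y_0$. Let $\varphi=w^{1/2}E_J\psi$ with $\|\psi\|\le1$, so that $\|\varphi\|\le a(V,J)$ and $\|1_Z\varphi\|\le\delta^3$. We have
\[
([\AC,\chi_i]\varphi)(v)=\sum_{v'\sim v}\AC(v,v')\bigl(\chi_i(v')-\chi_i(v)\bigr)\varphi(v').
\]
For $v\notin Z$, the $l^2$-norm of this expression with respect to $i$ is at most
\[
(m+1)\delta\,(\AC|\varphi|)(v)+(\AC\,1_Z|\varphi|)(v).
\]
For $v\in Z$ the expression equals $\langle\varphi,\chi_i\AC\delta_v\rangle$, and
\[
\sum_i\sum_{v\in Z}|\langle\varphi,\chi_i\AC\delta_v\rangle|^2\le\sum_i\beta_i\|1_{\supp\chi_i}\varphi\|^2\le m\delta^2\|\varphi\|^2 .
\]
So the last term in Proposition~\ref{p:loc} is at most $C\delta$, and we conclude that $a(Y\setminus Y_0,J)\le\delta^3+C\delta$.
\end{proof}

We need the standard partitions of unity on trees, compare \cite{BDE}. In a rooted tree every node counts as a descendant of itself. We write $\Omega(b,n)$ for the set of descendants of $b$ at distance less than $n$ from $b$.

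\begin{Lemma}\label{l:tree}
For every $\delta>0$ there is $L$ such that each countable rooted tree carries a system $\xi=(\xi_i)$ with $|\xi|=1$ and the following properties. At each node at most two $\xi_i$ are nonzero, $\xi$ changes by at most $\delta$ along each edge, and each $\xi_i$ is supported in a set $\Omega(b_i,L)$.
\end{Lemma}

\begin{proof}
Take an integer $n\ge\pi/(2\delta)$ and let $|b|$ be the depth of $b$. For each $j\ge0$ and each component of $\{b\mid (j-1)n\le|b|\le(j+1)n\}$, take the function which equals $\cos(\frac\pi2(|b|/n-j))$ on this component and $0$ elsewhere. On a given edge only two of these functions matter. They are the cosine and the sine of an angle which changes by $\pi/(2n)$. So $L=2n+1$ works.
\end{proof}

For the path $\{0,1,2,\dots\}$ we denote this system by $\theta=(\theta_j)$.

Next we cut $G$ along geodesics. The construction goes back to Andreae \cite{An}, and we use it in the form of \cite{AGGNT,HOQRS}. The way we then alternate between slicing by distance functions and deleting vertices is modelled on Dvo\v r\'ak's Baker game \cite{Dv}.

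Enumerate $V$. We define a rooted tree recursively, together with connected sets $P_t\subseteq V_t\subseteq V$ for its nodes $t$. At the root $V_t=V$. Given $V_t$, let $\partial t$ be the set of proper ancestors $s$ of $t$ such that $P_s$ has a neighbour in $V_t$. Let $o_t$ be the first vertex of $V_t$, and let $\rho_t:V_t\to\{0,1,\dots\}$ be the distance from $o_t$ in the graph induced on $V_t$. For each $s\in\partial t$ choose a geodesic of this graph from $o_t$ to a neighbour of $P_s$. Let $P_t$ consist of $o_t$ and the vertices of these geodesics. The children $u$ of $t$ correspond to the components $V_u$ of $V_t\setminus P_t$.

\begin{Lemma}\label{l:dec}
The sets $P_t$ partition $V$. Every edge leaving $V_t$ ends in some $P_s$ with $s\in\partial t$. We have $|\partial t|\le k$, and each level set of $\rho_t$ contains at most $k$ vertices of $P_t$. If $u$ is a child of $t$, then $t\in\partial u\subseteq\partial t\cup\{t\}$.
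\end{Lemma}

\begin{proof}
The vertices $o_t$ along a branch are distinct. So the $n$-th vertex of $G$ lies in at most $n$ of the sets $V_t$, and hence in some $P_t$. Let $s,s'\in\partial t\cup\{t\}$, with $s$ a proper ancestor of $s'$. Since $V_t\subseteq V_{s'}$, we have $s\in\partial s'$, so $P_s$ and $P_{s'}$ are adjacent by construction. These sets give a complete minor on $|\partial t|+1$ vertices, whence $|\partial t|\le k$. A geodesic from $o_t$ meets each level set at most once. The remaining statements are immediate from the construction and the connectedness of $V_t$.
\end{proof}

In particular, if $P_s$ and $P_t$ are adjacent, then one of $s,t$ is an ancestor of the other. The \emph{$t$-slices} of a set $Y$ are the sets
\[
\{v\in Y\cap V_t\mid\rho_s(v)=j_s\text{ for all }s\in\partial t\},
\]
where the $j_s$ are integers. We call $Y$ \emph{pinned at $t$} if it equals one of its $t$-slices. For such $Y$ and $\delta\in(0,1)$ put
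\begin{equation}\label{e:tau}
\begin{aligned}
\tau&=1_{V_t}\prod_{s\in\partial t}(1-\delta|\rho_s-j_s|)_+,\\
Z&=\bigcup_{s\in\partial t}\{v\in P_s\mid|\rho_s(v)-j_s|\le1+1/\delta\}.
\end{aligned}
\end{equation}
Then $\tau=1$ on $Y$, $\tau=0$ on $Z$ and $|Z|\le k^2(3+2/\delta)$. Along an edge inside $V_t$ the function $\tau$ changes by at most $k\delta$. An edge from $\supp\tau$ to $V\setminus V_t$ ends in some $P_s$ with $s\in\partial t$. It lies inside $V_s$, so it ends in $Z$.

The \emph{top} of a subtree $\cS$ is its node closest to the root. An \emph{exit} of $\cS$ is a node outside $\cS$ whose parent is in $\cS$. For $0\le r\le k$ we say that $\cS$ has \emph{rank at most $r$} if it is a single node, or if the sets $\partial s$, $s\in\cS$, have at least $k-r$ elements in common. By Lemma~\ref{l:dec} only single nodes have rank $0$.

For a family $\cY$ we define a family $\Ext_r(\cY)$. It consists of the members of $\cY$ and of all sets $Y$ for which there is a subtree $\cS$ of rank at most $r$ such that
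\begin{itemize}
\item $Y$ is pinned at the top of $\cS$, and
\item for every exit $u$ of $\cS$, all $u$-slices of $Y$ belong to $\cY$.
\end{itemize}
We write $\Ext_r^p$ for the $p$-fold iterate.

\begin{Lemma}\label{l:union}
Let $\cS$ be a union of at most $p$ subtrees of rank at most $r$, all with top $t$. If $Y$ is pinned at $t$ and its slices at the exits of $\cS$ belong to $\cY$, then $Y\in\Ext_r^p(\cY)$.
\end{Lemma}

\begin{proof}
We use induction on $p$. Let $u$ be an exit of the first subtree. If $u\notin\cS$, the $u$-slices of $Y$ belong to $\cY$. Otherwise the descendants of $u$ in $\cS$ form a union of at most $p-1$ subtrees of rank at most $r$ with top $u$. The exits of this union are exits of $\cS$, so the induction hypothesis applies to each $u$-slice of $Y$. In both cases the $u$-slices belong to $\Ext_r^{p-1}(\cY)$.
\end{proof}

\begin{Prop}\label{p:ext}
If $\cY$ is negligible, then so is $\Ext_r(\cY)$ for $0\le r\le k$.
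\end{Prop}

\begin{proof}
We use induction on $r$, for all negligible families at once, and apply Lemma~\ref{l:step} with $m=2^{k+1}$. Throughout, $Y$ and $\cS$ are as in the definition of $\Ext_r(\cY)$, $t$ is the top of $\cS$, and $\tau$ and $Z$ are given by \eqref{e:tau}.

\emph{The case $r=0$.} Here $\cS=\{t\}$. Consider first the family $\cY_1$ of those $Y$ on which also $\rho_t$ takes a constant value $j$. Add to $Z$ the vertices of $P_t$ with $|\rho_t-j|\le1+1/\delta$. For the children $u$ of $t$ put
\[
\chi_u=1_{V_u}\,\tau\,(1-\delta|\rho_t-j|)_+ .
\]
Every edge from $\supp\chi_u$ to $V\setminus V_u$ ends in $Z$, and $Y\cap P_t\subseteq Z$. Since $\partial u\subseteq\partial t\cup\{t\}$, the set $Y\cap V_u$ is a single $u$-slice and belongs to $\cY$. Lemma~\ref{l:step} shows that $\cY_1$ is negligible.

For general $Y$ take $\chi_j=\tau\cdot(\theta_j\circ\rho_t)$ and the original set $Z$. Then $Y\cap\supp\chi_j$ is a union of $L$ members of $\cY_1$, and Lemma~\ref{l:step} applies again.

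\emph{The step from $r-1$ to $r$.} By the first case we may assume that $\cS$ is not a single node. Let $S$ be a set of exactly $k-r$ nodes contained in all $\partial s$, $s\in\cS$. For $u\in\cS$, the \emph{block} with top $u$ consists of $u$ and of all descendants $s\in\cS$ of $u$ for which $\partial s$ meets $\partial u\setminus S$.

For each of the at most $r$ nodes $x\in\partial u\setminus S$, the descendants $s\in\cS$ of $u$ with $x\in\partial s$ form a subtree with top $u$ and rank at most $r-1$. If $\partial u=S$, the block is $\{u\}$. In either case the block is a union of at most $r$ subtrees of rank at most $r-1$ with top $u$.

Take the block with top $t$, then the blocks whose tops are its exits in $\cS$, and so on. These blocks partition $\cS$, and contracting them gives a rooted tree $\mathcal B$. Define $q:V_t\to\mathcal B$ by sending $v\in P_s$ to the block of the last node of $\cS$ on the path from $t$ to $s$.

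The map $q$ sends adjacent vertices to equal or adjacent blocks. Indeed, let them lie in $P_x$ and $P_s$, where $x$ is a proper ancestor of $s$. Then $x\notin S$, because $x$ is a descendant of $t$. Also $x\in\partial u$ for every node $u\ne x$ on the path from $x$ to $s$. So once this path enters a new block, all its later nodes in $\cS$ belong to that block.

For $b\in\mathcal B$ put $Y(b,n)=Y\cap q^{-1}(\Omega(b,n))$. We claim that
\begin{equation}\label{e:claim}
\text{the slices of $Y(b,n)$ at the top of $b$ belong to }\Ext_{r-1}^{rn}(\cY).
\end{equation}
For $n=0$ they are empty. Let $n\ge1$ and let $u$ be an exit of $b$. Either $u$ is an exit of $\cS$, or it is the top of a child $b'$ of $b$, and then $Y(b,n)\cap V_u=Y(b',n-1)$. In both cases, by induction on $n$, the $u$-slices of $Y(b,n)$ belong to $\Ext_{r-1}^{r(n-1)}(\cY)$. Lemma~\ref{l:union} gives \eqref{e:claim}.

Let $\xi$ be the system of Lemma~\ref{l:tree} on $\mathcal B$, and let $u_i$ be the top of the block $b_i$. Then $\xi_i\circ q$ is supported in $V_{u_i}$. On this set define the system
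\[
\Theta_i=\bigotimes_{s\in\partial u_i}\theta\circ\rho_s ,
\]
where the empty product is $1$. It satisfies $|\Theta_i|=1$ and changes by at most $k\delta$ along edges. Let $\chi$ consist of all components of all systems $\tau\cdot(\xi_i\circ q)\,\Theta_i$, extended by zero.

We have $|\chi|=\tau$, and at most $2^{k+1}$ components are nonzero at a vertex. Along an edge which avoids $Z$, the system $\chi$ changes by at most $(2k+1)\delta$. The support of a component meets $Y$ in a set covered by $L^k$ of the $u_i$-slices of $Y(b_i,L)$. By \eqref{e:claim} these slices belong to $\Ext_{r-1}^{rL}(\cY)$. This family does not depend on $Y$, and it is negligible by the induction hypothesis. Lemma~\ref{l:step} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By vague compactness, an open interval $I\subset(-1,\infty)$ misses the supports of all $\nu\in\cM(H)$ if and only if \eqref{e:hyp} holds. We show that \eqref{e:hyp} is also equivalent to $I\cap\se(H)=\emptyset$.

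If $I\cap\se(H)=\emptyset$, then $w^{1/2}E_J$ has finite rank for compact $J\subset I$. Its squared Hilbert--Schmidt norm is $\sum_v\nu_v(J)$, so \eqref{e:hyp} holds.

Conversely assume \eqref{e:hyp}. The whole tree has rank at most $k$ and has no exits, and $V$ is pinned at the root. Hence $V$ belongs to $\Ext_k(\{\emptyset\})$, which is negligible by Proposition~\ref{p:ext}. Since $\|E_J-1_KE_J\|\le a(V\setminus K,J)$, the projection $E_J$ is compact for every compact interval $J\subset I$. Thus $I\cap\se(H)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:edge}]
By \eqref{e:mass} the upper limit in the first formula equals $\sup_\nu\int e^{-tx}d\nu$, taken over $\cM(\Delta)$. It vanishes if $\se(\Delta)=\emptyset$. Otherwise let $\lambda_0=\inf\se(\Delta)$ and $\epsilon>0$. By Theorem~\ref{t:main} and \eqref{e:mass}, for $t\ge1$ it lies between $c_\epsilon e^{-t(\lambda_0+\epsilon)}$ and $Ce^{-(t-1)\lambda_0}$, with $c_\epsilon>0$. This gives the first formula.

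The upper limit in the second formula is the supremum of the $L^{2n}(\nu)$-norms of $1-x$ over the probability measures $\nu\in\cM(\LF)$. As $n\to\infty$, these norms increase to $\max_{x\in\supp\nu}|1-x|$.
\end{proof}

\begin{Remark}
Keller's theorem is recovered as follows. Let $\deg(v)\to\infty$. For $\LF$ we have $\int(1-x)^2d\nu_v=p_2(v)\to0$. For $\Delta$ we have $\int(1+x)^{-2}d\nu_v=\|D^{-1/2}B^{-1}\delta_v\|^2\to0$, because $D^{-1/2}$ is compact. So the only limit measures are the point mass at $1$ and the zero measure, respectively. Conversely $\int x\,d\mu_v=\deg(v)$, so infinitely many vertices of bounded degree produce a nonzero element of $\cM(\Delta)$.
\end{Remark}

\section{Resolvents on planar graphs}\label{s:planar}

In this section $C$ denotes constants which depend only on $d$. Until the proof of Theorem~\ref{t:test}, $(V,E)$ is a finite planar graph with degrees at most $d$. The first lemma is a well-known consequence of circle packing, compare \cite{BS}.

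\begin{Lemma}\label{l:pack}
There are disjoint open discs $O_v\subset\R^2$, $v\in V$, such that the averages $f_v$ over $O_v$ of any smooth function $f$ satisfy
\[
\sum_{u\sim v}|f_u-f_v|^2\le C\int_{\R^2}|\nabla f|^2 .
\]
\end{Lemma}

\begin{proof}
The graph is contained in a finite simple plane triangulation whose degrees are bounded in terms of $d$, see \cite{KB}. After surrounding it by two further triangles we may assume that the vertices of $V$ and their neighbours are interior vertices. By Koebe's theorem the triangulation is the tangency graph of a packing by discs $O_v$, and joining the centres draws it with straight edges. By the ring lemma \cite{RS}, the radii of adjacent interior vertices differ by at most a factor $C$.

So the triangles at a vertex $v\in V$, together with their three discs, range over a compact set up to similarity. In each of them the side opposite to $v$ misses the closure of $O_v$. Hence there is $\epsilon=\epsilon(d)>0$ such that the concentric disc $O_v'$, larger by the factor $1+\epsilon$, lies in the union of the triangles at $v$. Almost every point therefore belongs to at most three of the discs $O'_v$.

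For $u\sim v$ the set $O'_u\cap O'_v$ contains a disc of radius comparable to both radii. The Poincar\'e inequality on $O'_u$ and on $O'_v$ gives $|f_u-f_v|^2\le C\int_{O'_u\cup O'_v}|\nabla f|^2$. We sum over the edges.
\end{proof}

Let $e^{-h(v)}$ be the radius of $O_v$. Fix a smooth real radial function $\phi$, supported in the unit disc, with $\int\phi^2=1$. Let $\mathcal K=L^2(\R^2\times(0,\infty),s^{-3}dx\,ds)$. For $\alpha\in\R$ define $b_\alpha(v)\in\mathcal K$ by
\[
b_\alpha(v)(x,s)=1_{\{s\le e^{-\alpha}\}}\ \frac1{|O_v|}\int_{O_v}\phi\Bigl(\frac{x-y}s\Bigr)dy .
\]
These vectors are long when $O_v$ is small, while their differences along edges obey a Bessel inequality.

\begin{Lemma}\label{l:b}
We have $\bigl|\|b_\alpha(v)\|^2-(h(v)-\alpha)_+\bigr|\le C$. For vectors $\eta_{uv}$ in a Hilbert space, indexed by the ordered pairs of adjacent vertices,
\[
\Bigl\|\sum_{u\sim v}\eta_{uv}\otimes\bigl(b_\alpha(v)-b_\alpha(u)\bigr)\Bigr\|^2\le C\sum_{u\sim v}\|\eta_{uv}\|^2 .
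\]
\end{Lemma}

\begin{proof}
Let $\omega(t)$ be the squared $L^2$-norm of the convolution of $\phi$ with the uniform probability measure on a disc of radius $t$. Then $|\omega(t)-1|\le Ct$ and $\omega(t)\le Ct^{-2}$. The first claim follows from
\[
\|b_\alpha(v)\|^2=\int_{e^{\alpha-h(v)}}^\infty\omega(t)\,\frac{dt}t .
\]

Let $\zeta\in\mathcal K$ be continuous with compact support. Then $\langle\zeta,b_\alpha(v)\rangle=f_v$, where
\[
f(y)=\int_0^{e^{-\alpha}}\!\!\int\phi\Bigl(\frac{x-y}s\Bigr)\zeta(x,s)\,dx\,\frac{ds}{s^3}.
\]
Taking Fourier transforms in the plane and using the Cauchy--Schwarz inequality in $s$, we get
\[
|p|^2|\hat f(p)|^2\le\int_0^\infty|sp|^2|\hat\phi(sp)|^2\frac{ds}s\ \int_0^\infty|\hat\zeta(p,s)|^2\frac{ds}{s^3}.
\]
The first integral is finite and independent of $p\neq0$. Thus $\int|\nabla f|^2\le C\|\zeta\|^2$, and Lemma~\ref{l:pack} gives
\[
\sum_{u\sim v}|\langle\zeta,b_\alpha(v)-b_\alpha(u)\rangle|^2\le C\|\zeta\|^2 .
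\]
By duality this is the second claim for scalar $\eta_{uv}$. The general case follows by expanding in an orthonormal basis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
Put $Q=1_FR_z1_F$ and $\Lambda=\|R_z1_F\|$.

\emph{Step 1: commutators.} Regard $b=b_\alpha$ as the operator from $l^2(V)$ to $l^2(V)\otimes\mathcal K$ with $\delta_v\mapsto\delta_v\otimes b_\alpha(v)$. Operators on $l^2(V)$ act on the first factor of the tensor product. We have $bR_z-R_zb=R_z(Tb-bT)R_z$. For $\psi=R_z1_Ff$ this gives
\[
(bQ-Qb)f=\sum_{u\sim v}T(u,v)\psi(v)\,1_FR_z\delta_u\otimes\bigl(b(v)-b(u)\bigr).
\]
By Lemma~\ref{l:b},
\begin{equation}\label{e:comm}
\|bQ-Qb\|\le CM\Lambda .
\end{equation}
The same holds for $Q^*$, which is the complex conjugate of $Q$. So the self-adjoint operator $\mathbf b=\left(\begin{smallmatrix}0&b^*\\ b&0\end{smallmatrix}\right)$ satisfies $\|[Q\oplus Q,\mathbf b]\|\le CM\Lambda$, and hence $\|[Q\oplus Q,e^{it\mathbf b}]\|\le C|t|M\Lambda$.

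Fix smooth even real functions $g_1,g_2$ with $g_1^2+g_2^2=1$, such that $g_1(t)=0$ for $t^2\ge3/5$ and $g_2(t)=0$ for $t^2\le2/5$. Each is a constant plus a function of compact support. Since $\mathbf b^2=b^*b\oplus bb^*$, the operator $g_i(\mathbf b/\sqrt\ell)$ acts on $l^2(V)$ as multiplication by $\chi_i(v)=g_i(\|b_\alpha(v)\|/\sqrt\ell)$. Fourier inversion yields
\begin{equation}\label{e:comm2}
\|[Q,\chi_i]\|\le CM\Lambda/\sqrt\ell\qquad(\ell>0).
\end{equation}

\emph{Step 2: restricting the radii.} Let $\Pi_{\alpha,\ell}$ be the indicator function of $\{\alpha\le h\le\alpha+\ell\}$, and put
\[
n(\ell)=\sup_\alpha\|\Pi_{\alpha,\ell}Q\Pi_{\alpha,\ell}\|.
\]
From now on $\ell$ is larger than a suitable constant. By Lemma~\ref{l:b}, $h\le\alpha+2\ell/3$ on $\supp\chi_1$ and $h\ge\alpha+\ell/3$ on $\supp\chi_2$. The identity $Q=\sum_i\chi_iQ\chi_i+\sum_i\chi_i[\chi_i,Q]$ and \eqref{e:comm2} therefore give
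\[
n(\ell)\le n(2\ell/3)+CM\Lambda/\sqrt\ell .
\]
Since $V$ is finite, $n$ equals $\|Q\|$ for large arguments. Summing over the lengths $(3/2)^j\ell$, $j\ge1$, we obtain
\begin{equation}\label{e:window}
\|Q\|\le n(\ell)+CM\Lambda/\sqrt\ell .
\end{equation}

\emph{Step 3: restricting the positions.} Let $\Pi=\Pi_{\alpha,\ell}$ and $f=\Pi f$, and now take $b=b_{\alpha-\ell}$. On the support of $\Pi$ we have $\ell/2\le\|b(v)\|^2\le3\ell$.

Fix $(x,s)$. If $b(v)(x,s)f(v)\ne0$, then $O_v$ has radius at least $e^{-\alpha-\ell}$ and lies within distance $3e^{\ell-\alpha}$ of $x$. Comparing areas shows that there are at most $9e^{4\ell}$ such vertices. The columns of $Q$ have norm at most $M$. Applying the Cauchy--Schwarz inequality and integrating over $(x,s)$, we get $\|Qbf\|\le3e^{2\ell}M\|bf\|$. By \eqref{e:comm},
\[
\sqrt{\ell/2}\,\|\Pi Qf\|\le\|bQf\|\le\bigl(3e^{2\ell}M\sqrt{3\ell}+CM\Lambda\bigr)\|f\|.
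\]
Together with \eqref{e:window} this gives $\|Q\|\le CMe^{2\ell}+CM\Lambda/\sqrt\ell$. It remains to take for $\ell$ a large constant multiple of $M^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:test}]
Let first $z\notin\R$. We begin by removing the vertices of large degree. Put $W=\{\deg\le d\}$ and $N=\AC-1_W\AC1_W$. Since $\|\AC\delta_v\|^2=p_2(v)$, tameness implies $\|N\delta_v\|\to0$. For $v\in W$ this uses that $v$ has at most $d$ neighbours. Write $N=N_1+N_1^*$, where $N_1$ keeps the entries $N(u,v)$ with $u\to v$ in the orientation of Section~\ref{s:def}. Then
\[
\|N_1\psi\|^2\le k_0\sum_v\|N\delta_v\|^2|\psi(v)|^2,
\]
so $N$ is compact.

If $H=\LC$, let $T=1-1_W\AC1_W$. Then $H-T$ is compact. If $H=\Delta$, let $T$ be the compression of $\Delta$ to $l^2(W)$. We may assume that $W$ is infinite, since otherwise $\se(\Delta)=\emptyset$. Up to a compact operator, $B$ is the direct sum of its compression to $l^2(W)$ and the identity, and $w^{-1/2}1_{V\setminus W}$ is compact. By \eqref{e:R}, the operator $R-((T+1)^{-1}\oplus0)$ is compact.

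In both cases $(H-z)^{-1}$ differs by a compact operator from $R_z=(T-z)^{-1}$, extended by zero if necessary. Hence $\se(H)=\se(T)$, and \eqref{e:mass} gives
\[
\limsup_{v\to\infty}\|R_z\delta_v\|^2\le\limsup_{v\to\infty}\int\frac{d\nu_v(x)}{|x-z|^2}=\Gamma_H(z).
\]

The operator $T$ is bounded and lives on a planar graph with degrees at most $d$. Let $U_n$ be the complements of an increasing exhaustion of this graph by finite sets, and put $M^2=1+\Gamma_H(z)$. For large $n$ we have $\sup_v\|1_{U_n}R_z\delta_v\|<M$. Fix such an $n$ and a finite set $F\subset U_n$.

Apply Proposition~\ref{p:finite} to the compressions of $T$ to larger and larger finite sets. Their resolvents and the adjoints of these converge strongly, and hence in norm after multiplication by $1_F$ on either side. We obtain
\[
\|1_FR_z1_F\|\le\tfrac12\|R_z1_F\|+e^{CM^2}.
\]
Let $F$ increase to $U_n$, and then let $n\to\infty$. Both norms tend to the essential norm of $R_z$, which is $1/\dist(z,\se(H))$. This number is therefore at most $2e^{CM^2}$, and the estimate follows for $z\notin\R$. It extends to real $\lambda$ because $\Gamma_H(\lambda+i\eta)\le\Gamma_H(\lambda)$.

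In particular $\Gamma_H=\infty$ on $\se(H)$. Outside $\se(H)$ the function $\Gamma_H$ is finite by Theorem~\ref{t:main} and \eqref{e:mass}.
\end{proof}

\section{Examples}\label{s:ex}

The following examples prove the optimality statements of the introduction.

\begin{Thm}\label{t:ex}
\begin{itemize}
\item[(a)] There is a tessellation with $5/2\in\se(\Delta)$ and the following property. If $g\ge0$ and $g(n)=o(n)$, then all vague limits of $g(\deg(v))\mu_v$ as $v\to\infty$ are supported in $\{3\}$.
\item[(b)] There is a graph with degrees at most $4$ on which both formulas of Theorem~\ref{t:main} fail.
\item[(c)] On the hexagonal tessellation $3\in\se(\Delta)$, and $\cM(\Delta)$ consists of one measure $\nu$. We have $\int|x-3|^{-p}d\nu<\infty$ for $0<p<2$, and $\Gamma_\Delta(3+i\eta)\le C\log(1/\eta)$ for $0<\eta<1/2$.
\item[(d)] On $\mathbb Z^5$ we have $0\in\se(\Delta)$ and $\Gamma_\Delta(0)<\infty$.
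\end{itemize}
\end{Thm}

\begin{proof}
(a) Take a rapidly branching tessellation by triangles. Choose vertices $v_n$ at mutual distance at least $3$, and let $d_n$ be their degrees. In each triangle at each $v_n$ insert a new vertex and join it to the three corners. The result is again a tessellation.

Let $\psi_n$ be $1$ on the $d_n$ new neighbours of $v_n$, $1/2$ at $v_n$, and $0$ elsewhere. The function $\eta_n=(\Delta-\frac52)\psi_n$ equals $-5/4$ at $v_n$ and $-5/2$ at the $d_n$ old neighbours of $v_n$, and it vanishes elsewhere. By \eqref{e:R},
\[
\|(\Delta+1)^{-1/2}\eta_n\|^2\le\frac1c\sum_v\frac{|\eta_n(v)|^2}{\deg(v)}=o(d_n),
\]
while $\|\psi_n\|^2\ge d_n$. So the spectral measures of the orthonormal vectors $\psi_n/\|\psi_n\|$ converge to the point mass at $5/2$, and $5/2\in\se(\Delta)$.

The same estimate for $(\Delta-3)\delta_v$ shows that $\mu_v$ converges to the point mass at $3$ along the new vertices. Along the old vertices $g(\deg(v))\mu_v\to0$ by \eqref{e:mass}.

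(b) This is a variant of an example in \cite{BDE}. Take a sequence of cubic expanders of growing size, and join consecutive ones by single, pairwise disjoint edges. Their normalized indicator functions show that $0\in\se(H)$ for both operators.

Fix a radius. If $v$ is far enough out, the subsets of the ball of this radius around $v$ satisfy an isoperimetric inequality whose constant does not depend on the radius. By Cheeger's inequality the compression of $H$ to this ball has spectrum in $[\gamma,8]$, with a fixed $\gamma>0$. Any given moment of $\nu_v$ can be computed in a large enough ball. Hence all limit measures are supported in $[\gamma,8]$.

(c) The graph is vertex transitive, so $\nu=3\mu_v$ for every $v$. By Fourier analysis $\mu_v$ is the distribution of $3\pm|1+e^{i\vartheta_1}+e^{i\vartheta_2}|$, where the sign and the angles are uniformly distributed. The function $1+e^{i\vartheta_1}+e^{i\vartheta_2}$ has two zeros on the torus, and its differential is invertible at both. So $\nu([3-\epsilon,3+\epsilon])$ is comparable to $\epsilon^2$ for small $\epsilon$, which gives all the claims.

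(d) Here $\mu_v$ is the distribution of $\sum_{j=1}^5(2-2\cos\vartheta_j)$. Its support contains $0$, and $|\vartheta|^{-4}$ is locally integrable in dimension five.
\end{proof}

\end{document}
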